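\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{main}{Main Theorem}

\newcommand{\del}{\setminus}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\cl}{cl}

\title[The threshold for large average hyperplane-size]{The threshold for large average hyperplane-size in real-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Kroeker and Lund proved that, once the average hyperplane-size $\alpha$ of a rank-$(k+1)$ real-representable matroid exceeds some constant $C_k$, there are at most $k-1$ lines such that every hyperplane contains one of them. We show that the least such constant is $k^{(1+o(1))k}$. We also replace the lines by flats with $\Omega(\alpha^{1/(k-2)})$ points each, where the exponent is best-possible, and we show that all but $k^{2+o(1)}$ points lie in a degenerate set. Along the way we determine, up to a factor of $k^{o(1)}$, the extremal function in the high-dimensional problem of Motzkin, Gr\"unbaum, Erd\H{o}s and Purdy.
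\end{abstract}

\maketitle

\section{Introduction}

For a simple matroid $M$, let $\alpha(M)$ be the average number of points in a hyperplane. A classical theorem of Melchior \cite{Melchior} gives $\alpha(M)<3$ when $M$ is real-representable and has rank three. In rank four, Campbell, Geelen and Kroeker \cite{CGK} showed that $\alpha(M)$ is bounded except for direct sums of two lines.

Higher ranks were treated by Campbell, Kroeker and Lund. Write $d(X)=r(X)-1$. A set is $(j+1)$-\emph{degenerate} if it is covered by flats $F_i$ of rank at least two with $\sum d(F_i)\le j$. The numbers $b_k(t)$ below are defined in Section 1.1.

\begin{theorem}[\cite{CKL}]\label{old}
For each $k\ge2$ there is a constant $C_k$ with the following property. If $M$ is a simple rank-$(k+1)$ real-representable matroid with $\alpha(M)>C_k$, then there are at most $k-1$ lines such that every hyperplane contains one of them. Moreover, for some $1\le j\le k-1$, there is a $(j+1)$-degenerate set missing at most $b_{k-j}(j)$ points.
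\end{theorem}

This leaves three questions open. First, no estimate for $C_k$ is given. Second, the lines might be short, in which case they do not explain why $\alpha(M)$ is large. Third, the bound on $b_{k-j}(j)$ in \cite{CKL} is exponential in $k-j$. Our main result addresses all three.

\begin{main}
There are numbers $\gamma_k=k^{o(1)}$ with $1\le\gamma_k\le3k$, and an absolute constant $c>0$, such that the following holds for $k\ge3$. If $M$ is a simple rank-$(k+1)$ real-representable matroid, then either
\begin{enumerate}
\item $\alpha(M)\le(60k\gamma_k)^k=k^{(1+o(1))k}$, or
\item there are disjoint flats $F_1,\dots,F_\ell$ of rank at least two, with $\sum d(F_i)\le k-1$ and $|F_i|\ge c\,\alpha(M)^{1/(k-2)}$ for all $i$, such that every hyperplane contains one of them.
\end{enumerate}
Moreover, if (1) fails, then for some $1\le j\le k-1$ there is a $(j+1)$-degenerate set missing at most $k\gamma_k(k-j)$ points.
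\end{main}

Choosing a line in each $F_i$ gives lines as in Theorem \ref{old}. Even for that weaker conclusion, the exponent in (1) cannot be lowered.

\begin{theorem}\label{construction}
There is $c'>0$ such that, for all large $k$, some simple rank-$(k+1)$ real-representable matroid $M$ satisfies $\alpha(M)\ge(c'k/\log k)^k$ and has, for any $k-1$ of its lines, a hyperplane containing none of them.
\end{theorem}

\begin{corollary}
The least $C_k$ for which the first assertion of Theorem \ref{old} holds is $k^{(1+o(1))k}$.
\end{corollary}

Outcome (2) has a converse, since it forces $\alpha(M)\ge\min|F_i|$. Its exponent is also optimal. Indeed, $U_{2,N}\oplus U_{k-1,m}$ has $N$ hyperplanes of size $m+1$ and $\binom m{k-2}$ of size $N+k-2$. So some $F_i$ has at most $m+1$ points, while $\alpha>\binom m{k-2}$ for large $N$.

Our proof also gives the Main Theorem for complex-representable matroids, with $\gamma_k=3k$. Over $\mathbb C$ we therefore only place the threshold between $(c'k/\log k)^k$ and $(180k^2)^k$. We use a representation throughout, so, unlike Theorem \ref{old}, our results do not cover orientable matroids.

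Section 2 contains the construction for Theorem \ref{construction}. In Section 3 we bound $b_k(t)$ and define $\gamma_k$. Section 4 estimates the number and the total size of the hyperplanes, and Section 5 combines these estimates.

\subsection{Red and blue points}

Consider a simple rank-$(k+1)$ real-representable matroid whose points are partitioned into a red set $R$ of size $t$ and a blue set $B$ of rank at least two. Suppose that every hyperplane meets $R$, and that every line spanned by blue points is skew to a rank-$(k-1)$ flat disjoint from $R$. Then $b_k(t)$ is the largest possible value of $|B|$, or $0$ if there is no such matroid. For $k=2$, finding $b_k(t)$ is a problem of Motzkin, Gr\"unbaum, Erd\H{o}s and Purdy; see \cite{CKL} for its history.

It is shown in \cite{CKL} that $b_k(t)\le C^kt$ for a constant $C$, and that $b_k(3)\ge\binom{k+2}2-2$ and $b_k(t)\ge(k-1)t$ for $k,t\ge3$. Since generic red points can be added freely, it follows that $b_k(t)=\Omega(k(k+t))$ in this range. We prove a nearly matching upper bound.

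\begin{theorem}\label{bk}
For every $\eps>0$ we have $b_k(t)=O_\eps(k^{1+\eps}(k+t))$. Also $b_k(t)\le3k^2t$.
\end{theorem}

The closest related results concern complex-representable matroids of rank $r$ with no $t$-point line as a minor. Improving on Geelen, Nelson and Walsh \cite{GNW} and Dadush et al.\ \cite{DEPRS}, Kroeker and Lund \cite{KL} found their maximum size, which has order $r^2t$. As in \cite{CKL,DEPRS,KL}, we induct by contracting a point that lies on many lines. We find such a point with the second-moment estimate of de Borbon and Panov \cite{BP} and \cite{KL}. This leads to the bound $3k^2t$.

Saving a further factor of almost $k$ requires a structural argument and the ordering of $\bR$. Here we borrow two more ideas. That dependencies force clusters in isotropic position is due to Dvir, Saraf and Wigderson \cite{DSW}, and our way of choosing a dense subspace to contract is from \cite{KL}.

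\subsection{Counting hyperplanes}

The proof of Theorem \ref{old} compares an upper bound on $\sum_H|H|$ from \cite{CGK} with a lower bound on the number of hyperplanes, obtained from Beck-type theorems and principal truncation. We keep this plan, and our upper bound refines the argument of \cite{CGK}. For the lower bound we use the polynomial method instead. If there are few hyperplanes, then a polynomial of low degree vanishes on all of them. A set of $t$ red points gives such a polynomial of degree $t$, and we prove Theorem \ref{bk} in a form that allows arbitrary polynomials.

\subsection{Terminology}

A \emph{configuration} is a finite list $E$ of nonzero vectors spanning a real or complex vector space $V$. We identify it with its matroid. We write $\sn X$ for the span of $X$ and $X^\perp\subseteq V^*$ for its annihilator. In a configuration that is not simple, $|X|$ counts points, that is, parallel classes. A \emph{normal} of $E$ is a nonzero $x\in V^*$ whose kernel is spanned by elements of $E$. Up to scaling, normals correspond to hyperplanes.

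Let $X$ be a flat of $M$ of rank at least two. The \emph{complete principal truncation} $M\div X$ is represented in $V/K$, where $K$ is a generic hyperplane of $\sn X$. Its rank function is $A\mapsto\min\{r(A),r(A\cup X)-d(X)\}$. Thus $X$ becomes a single point and the other points are unchanged. Every flat $F$ of $M\div X$ is a flat of $M$. Its rank in $M$ is larger by $d(X)$ if $X\subseteq F$, and is the same otherwise. By induction:
\begin{enumerate}
\item[(T)] If $N$ arises from $M$ by a sequence of such truncations, then the points of $N$ partition $E(M)$ into flats $Y$ of $M$ with $\sum d_M(Y)=r(M)-r(N)$.
\end{enumerate}

\section{A construction with large average hyperplane-size}

As in \cite{CGK,CKL}, we attach long lines to some red vectors, so that almost all hyperplanes avoid those vectors. The new feature is a switch, formed by two points $v$ and $q$. A hyperplane avoiding the red vectors contains exactly one of the two, and far more of these hyperplanes contain $q$ than contain $v$.

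\begin{proof}[Proof of Theorem \ref{construction}]
Write $k=3p+m+3$ with $m=k/\log k+O(1)$. Let $J_1,J_2,J_3$ be disjoint index sets of size $p$, and partition $\{1,\dots,120\}$ into sets $A_1,A_2,A_3$ of size $40$. Fix distinct indices $u_1,\dots,u_m\in J_1$ and $w_1,\dots,w_m\in J_2$. In the real space with basis $o$, $v$ and $(e_i:i\in J_1\cup J_2\cup J_3)$, let $B$ consist of
\begin{itemize}
\item the \emph{edges} $e_i\pm e_j$, for pairs $\{i,j\}$ meeting two different parts;
\item the \emph{anchors} $e_i-ao$, for $i\in J_s$, $a\in A_s$ and $s\in\{1,2,3\}$;
\item the vectors $y_j=e_{u_j}-(120+j)o$, for $1\le j\le m$;
\item the vectors $v$ and $q=v-o$.
\end{itemize}
Put $R=\{o,y_1+v,\dots,y_m+v\}$. For each $\rho\in R\cup\{q\}$, introduce a new basis vector $z_\rho$ and let $L_\rho=\{z_\rho+i\rho:1\le i\le N_\rho\}$. Here $N_q=N\ge k$, and $N_\rho=N'\ge k$ for $\rho\in R$. Let $M$ consist of $B$ and the sets $L_\rho$. It is simple and has rank $k+1$.

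Call a functional $x$ \emph{blue} if $x(o)=1$ and $x$ vanishes nowhere on $R$. A blue normal of $M$ vanishes somewhere on each $L_\rho$, since otherwise it would be a multiple of the $z_\rho$-coordinate. It has exactly one zero on $L_\rho$, unless $\rho=q$ and $x(q)=0$, when it vanishes on all of $L_q$. Comparing ranks, we see that it restricts to a normal of $B$. Conversely, a blue normal of $B$ extends to $N(N')^{m+1}$ blue normals of $M$ if $x(q)\ne0$, and to $(N')^{m+1}$ if $x(q)=0$.

Let $n_0$ and $n_1$ count the blue normals of $B$ of these two kinds, respectively, and take $N\ge n_1$. Only $O((N')^m)$ hyperplanes of $M$ span a vector of $R$ as $N'\to\infty$. Hence
\[
\liminf_{N'\to\infty}\alpha(M)\ge\frac{Nn_1}{Nn_0+n_1}\ge\frac{n_1}{n_0+1}.
\]

Suppose that $x$ is counted by $n_0$. Then $x(v)=0$, as otherwise $x$ would be a multiple of the $v$-coordinate. So $x(y_j)\ne0$ for every $j$. Moreover, every $x(e_i)$ lies in $\{0,\pm1,\dots,\pm120\}$: otherwise, doubling all the values outside this set would give an independent functional vanishing at all zeros of $x$ in $B$. Thus $n_0\le241^k$.

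Now put $x(o)=x(v)=1$ and $x(e_{u_j})=x(e_{w_j})=120+j$, and give each other $e_i$ any value in $\{121,\dots,120+m\}$. Every such choice is a blue normal of $B$ with $x(q)=0$. So $n_1\ge m^{3p-2m}=m^ke^{-O(k)}$, and the bound on $\alpha(M)$ follows.

Finally, given $k-1$ lines, mark a point other than $v$ on each. At most $3.5p$ points are marked. It suffices to find a blue normal $x$ of $B$ with $x(v)=0$ and no marked zero, since we can extend it using an unmarked point of each $L_\rho$.

Call an index \emph{blocked} if at least $37$ of its $40$ anchors are marked. Fewer than $0.1p$ indices are blocked. For each $s$, choose an unblocked index $h_s\notin J_s$ such that no $i\in J_s$ has both edges $e_i\pm e_{h_s}$ marked. This excludes at most $1.85p$ of the $2p$ candidates, so $h_1,h_2,h_3$ can be chosen distinct.

For each unblocked $i$, choose an unmarked anchor $e_i-ao$ and put $x(e_i)=a$. There are at least four choices, so we can arrange that the value given to $h_s$ is given to no other unblocked index. For blocked $i\in J_s$, put $x(e_i)=\pm x(e_{h_s})$, with the sign chosen so that the vanishing edge is unmarked. The zeros of $x$ in $B$ are exactly $v$ and the chosen anchors and edges. They determine $x$ up to scaling, and $x$ is blue, as required.
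\end{proof}

\section{Point sets whose hyperplanes satisfy an equation of low degree}

A configuration is $t$-\emph{pierced} if some nonzero homogeneous polynomial of degree at most $t$ on $V^*$ vanishes at all its normals. This forces the rank to be at least two. It is $t$-\emph{thin} if every subset of rank at least two is $t$-pierced, as a configuration in its own span. A $t$-thin configuration of rank two has at most $t$ points. The goal of this section is the following.

\begin{theorem}\label{thin}
Let $k,t\ge1$. A $t$-thin configuration of rank $k+1$ has at most $3k^2t$ points. If it is real, then it has $O_\eps(k^{1+\eps}(k+t))$ points for every $\eps>0$.
\end{theorem}

We will first prove the real bound for a special class. A real configuration is $w$-\emph{lifted} if there is a linear map $\pi:V\to\bR^m$, with kernel of dimension at most $w$, such that $\pi(e)$ has at most two nonzero coordinates for each element $e$. These coordinates form the \emph{support} of $e$.

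This class is closed under taking subsets. It is also closed under taking the quotient by a nonzero $p\in V$ whose support has size at most two, and discarding zero vectors. Indeed, if $\pi(p)\ne0$, we compose $\pi$ with a map $\bR^m\to\bR^{m-1}$ that has kernel $\sn{\pi(p)}$ and sends coordinate vectors to multiples of coordinate vectors.

\subsection{Contraction and truncation}

\begin{lemma}\label{restrict}
Let $f$ be a homogeneous polynomial of degree at most $t$ that vanishes at the normals of $E$. Let $X,P\subseteq E$ satisfy $V=\sn X\oplus\sn P$. If $f$ is not identically zero on $P^\perp$, then $X$ is $t$-pierced.
\end{lemma}

\begin{proof}
Restriction is an isomorphism $P^\perp\to\sn X^*$, and the preimage of a normal of $X$ is a normal of $E$.
\end{proof}

\begin{lemma}\label{core}
A $t$-pierced configuration $E$ can be turned into a $t$-thin configuration $N$ of rank at least two by truncating lines. If $E$ is $w$-lifted and $t\ge3r(E)$, then $N$ can be taken $w$-lifted.
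\end{lemma}

\begin{proof}
Let $f$ pierce $E$. Suppose that $X\subseteq E$ has rank at least two and is not $t$-pierced, and let $L$ be a line spanned by two points of $X$. For the first assertion it suffices to show that $E\div L$ is $t$-pierced.

For generic $p\in\sn L$, the restriction of $f$ to $p^\perp$ is nonzero. Let $x\in p^\perp$ be a normal of $E\div L$, so that $\ker x=\sn{F\cup\{p\}}$ for some $F\subseteq E$. If $x$ vanishes on $L$, then $x$ is a normal of $E$ and $f(x)=0$. Otherwise $F\cup L$ spans $V$, so some $P\subseteq F$ spans a complement of $\sn X$. Then $x\in P^\perp$, and $f(x)=0$ by Lemma \ref{restrict}.

For the second assertion it suffices to find two points of $X$ with the same support. Suppose that there are none. A basis of $E$ uses at most $2r(E)$ coordinates, and hence so does $E$. Fix a coordinate used by $X$. It is used by at most $2r(E)$ points of $X$. Every normal of $X$ either vanishes at one of those points or is a multiple of that coordinate. So a product of at most $2r(E)+1\le t$ linear forms pierces $X$, a contradiction.
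\end{proof}

For an element $e$ of a simple configuration with $n$ points, let $\deg(e)$ be the number of lines through $e$, and put $\delta(e)=n-1-\deg(e)=\sum_{L\ni e}(|L|-2)$.

\begin{lemma}\label{recur}
Let $E$ be simple and $t$-thin, of rank $k+1\ge3$. For all but at most $t$ elements $e$, there are a $t$-thin configuration $N$ and sets $X_1,\dots,X_s\subseteq E$, where $s\ge0$, such that $d(N)=d\ge1$, $d(X_i)=j_i+1\ge2$,
\[
d+\sum j_i=k-1,\qquad\text{and}\qquad\deg(e)\le|N|+\sum|X_i|.
\]
If $E$ is $w$-lifted and $t\ge3r(E)$, then $N$ can be taken $w$-lifted.
\end{lemma}

\begin{proof}
Let $f$ pierce $E$. At most $t$ elements, viewed as linear forms on $V^*$, divide $f$. For any other $e$, the restriction of $f$ to $e^\perp$ pierces $E/e$, which has $\deg(e)$ points. Apply Lemma \ref{core} and (T) to $E/e$. Let the $X_i$ be the sets $Y\cup\{e\}$, where $Y$ is a part of rank at least two in $E/e$.
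\end{proof}

A list of nonzero vectors is $\lambda$-\emph{sparse} if every subspace $U$ contains at most $\lambda\dim U$ of its entries. Given an inner product, $\angle(y,z)\in[0,\pi/2]$ denotes the angle between $\sn y$ and $\sn z$. We use the following form of Barthe's theorem on isotropic position.

\begin{lemma}[\cite{Barthe}; see {\cite[Lemma 2.1]{KL}}]\label{frame}
If a real or complex list $X$ is $\lambda$-sparse and $\lambda'>\lambda$, then there is an inner product with $\sum_{y\in X}\cos^2\angle(y,z)\le\lambda'$ for every vector $z\ne0$.
\end{lemma}

The complex case is stated in \cite{KL}. In the real case, sparsity gives a point $(c_y)$ in the relative interior of the base polytope with all $c_y\ge1/\lambda'$. Barthe's theorem then gives an inner product on $\sn X$ in which the projections onto the spaces $\sn y$, weighted by $c_y$, sum to the identity.

\begin{proposition}\label{quadratic}
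A $t$-thin configuration of rank $k+1\ge2$ has at most $g(k)=\frac12(k+1)(5k-4)t\le3k^2t$ points.
\end{proposition}

\begin{proof}
Take a simple counterexample $E$ of least rank $r=k+1$, with $n$ points. Then $k\ge2$ and $n>9t$. Since $g(j)/(j+1)$ is increasing, $E$ is $(n/r)$-sparse.

For any inner product and any line $L$, the Gram matrix of the normalized points of $L$ has rank two and trace $|L|$. So $\sum_{y,z\in L}\cos^2\angle(y,z)\ge|L|^2/2$. Sum the off-diagonal terms over all lines, and apply Lemma \ref{frame} with $\lambda'\to n/r$. This gives
\[
\sum_e\delta(e)=\sum_L|L|(|L|-2)\le\frac{2n^2}r-2n.
\]
Hence some $e$ to which Lemma \ref{recur} applies has $n-\deg(e)\le\frac{2n^2}{r(n-t)}\le\frac{2n}r+t$.

The function $g$ is convex, and $g(a+1)+g(b+1)\le g(a+b+1)$ for $a,b\ge1$. So Lemma \ref{recur} gives $\deg(e)\le g(d)+g(k-d)\le t+g(k-1)$. Therefore
\[
\tfrac{k-1}{k+1}\,n\le g(k-1)+2t=\tfrac{k-1}{k+1}\,g(k),
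\]
a contradiction.
\end{proof}

\subsection{Real configurations}

Let $0<\eps\le1$. Let $E$ be a simple real $t$-thin configuration with $n$ points and rank $r$, and put $T=n/r$. We call $E$ $\eps$-\emph{critical} if
\begin{enumerate}
\item[(E1)] $t\ge3r$ and $T\ge r^\eps t$;
\item[(E2)] every subset of rank $j$ has at most $(j/r)^{1+\eps}n$ points; and
\item[(E3)] all but at most $t$ elements $e$ satisfy $\delta(e)\ge(1+\eps/2)T$.
\end{enumerate}

\begin{lemma}\label{critical}
Let $\mathcal C$ be either the class of real configurations or the class of $w$-lifted configurations. Suppose that the ranks of the $\eps$-critical members of $\mathcal C$ are bounded, independently of $t$. Then there is a constant $A$ such that every $t$-thin member of $\mathcal C$ of rank $r\le t/3$ has at most $Atr^{1+\eps}$ points.
\end{lemma}

\begin{proof}
Let $k_0$ be large and $A=6k_0$. Put $g(1)=t$ and $g(j)=At(j-1)^{1+\eps}$ for $j\ge2$. Suppose that a simple $t$-thin $E\in\mathcal C$ of rank $r=k+1\le t/3$ has $n>g(k)$ points, with $k\ge1$ least possible. Proposition \ref{quadratic} gives $k>k_0$.

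Now (E1) is immediate. Property (E2) follows from minimality when $j\ge3$, because $\frac{j-2}{r-2}\le\frac jr$, and from (E1) when $j\le2$. By Lemma \ref{recur} and the superadditivity of $j^{1+\eps}$, all but $t$ elements satisfy
\[
\deg(e)\le t+At(k-2)^{1+\eps}\le t+(1-1/r)^{1+\eps}n.
\]
This gives (E3) when $k_0$ is large. So $E$ is $\eps$-critical of rank greater than $k_0$, a contradiction.
\end{proof}

The next lemma is where the ordering of $\bR$ is needed.

\begin{lemma}\label{lifted}
The rank of an $\eps$-critical $w$-lifted configuration is bounded in terms of $\eps$ and $w$.
\end{lemma}

\begin{proof}
Suppose that $r$ is large. After discarding unused coordinates, we have $r-w\le m\le2r$. The elements supported within a given pair of coordinates have rank at most $w+2$, so by Proposition \ref{quadratic} there are $O_w(t)$ of them. Call an element an \emph{edge} if its support has size two and it satisfies the inequality in (E3). By (E2), each coordinate is used by at least $T$ elements, and hence, by (E1), by an edge.

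Fix a generic $\eta\in V^*$, and take a copy $\bR_i$ of $\bR$ for each coordinate. An edge $e$ with support $\{i,j\}$ defines an affine bijection $\phi_e$ between $\bR_i$ and $\bR_j$, in either direction, through the equation
\[
\eta(e)+\pi_i(e)z_i+\pi_j(e)z_j=0.
\]
Distinct edges give distinct maps.

Consider a line through $e$ that has at least three points and is not supported within $\{i,j\}$. It has exactly two further points $f,g$, with supports $\{i,l\}$ and $\{l,j\}$ for some $l$. If both are edges, we call the line a \emph{triangle}. In that case $\phi_e=\phi_g\circ\phi_f$ as maps $\bR_i\to\bR_j$. Thus $\delta(e)$ is at most $O_w(t)$ plus the number of triangles through $e$.

Choose generic points $u_i\in\bR_i$. Let $I_j\subseteq\bR_j$ be the convex hull of the points $\phi_e(u_i)$, over all $i$ and all edges $e$ with support $\{i,j\}$. For each of the $2m$ endpoints of these intervals, counted twice for a one-point interval, choose an edge attaining it. Suppose that $e$ is chosen for an endpoint of $I_j$, and that $\{e,f,g\}$ is a triangle as above. The endpoint equals $\phi_g(\phi_f(u_i))$, so it lies in $\phi_g(I_l)$. We charge the triangle to $g$.

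An edge $g$ with support $\{l,j\}$ is thus charged at most once for each endpoint of either of the intervals $I_j$ and $\phi_g(I_l)$ that lies in the other. This is at most four times, and at most twice unless the two intervals share an endpoint. By genericity, an equality $\phi_g(\phi_{e'}(u_{i'}))=\phi_e(u_i)$ forces $i=i'$ and $\phi_g\circ\phi_{e'}=\phi_e$. So at most one edge maps a given endpoint of $I_l$ to a given endpoint of $I_j$.

The total charge is therefore at most $2n+4m^2$, and some edge lies in at most $n/m+2m$ triangles. Hence
\[
(1+\eps/2)T\le\frac{rT}{r-w}+4r+O_w(t),
\]
which contradicts (E1) for large $r$.
\end{proof}

We now reduce the general case to the lifted one. By a \emph{frame} for a $\lambda$-sparse list we mean an inner product given by Lemma \ref{frame} with $\lambda'=2\lambda$. Two vectors are \emph{close} if the cosine of their angle is at least $1/3$. In a frame, each vector is close to at most $18\lambda$ entries of the list.

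Any dependent list of at most four nonzero vectors contains a close pair. To see this, normalize the vectors and take the inner product of a linear relation with the vector of largest coefficient. By averaging over triples, at least a third of the pairs among any three or more collinear points are close. This has the following consequence.
\begin{enumerate}
\item[(F)] If $X$ is simple and $\lambda$-sparse and $S\subseteq X$, then at most $54\lambda|S|$ pairs in $S$ are collinear with a third point of $X$.
\end{enumerate}
Indeed, on each line with at least three points of $X$, the number of pairs in $S$ is at most three times the number of close pairs meeting $S$.

\begin{lemma}\label{structure}
For each $\eps$ there is $w$ such that every $\eps$-critical configuration of sufficiently large rank has a $w$-lifted subset with $\Omega_\eps(n)$ points.
\end{lemma}

\begin{proof}
Implicit constants depend only on $\eps$. Put $\tau=T/r$. As $r\to\infty$ we have $\tau=o(T)$ and, by (E1), $\tau\to\infty$. Let $G$ be the graph on $E$ joining two points when their line contains a third.

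\begin{claim}
Some set $S_0$ of $O(T)$ points spans $\Omega(T^2)$ edges of $G$.
\end{claim}

\begin{proof}[Proof of claim]
By (E2), $E$ is $T$-sparse. Take a frame, normalize the vectors, and let $N(e)$ be the set of neighbours of $e$ that are close to $e$. By (E3), $G$ has $\Omega(nT)$ edges, and at least a third of them are close. So $\sum_e|N(e)|^2=\Omega(nT^2)$. Since the Frobenius norm of $\sum_{y\in N(e)}yy^{\mathsf T}$ is at least its operator norm,
\[
\sum_{y,z\in N(e)}\cos^2\angle(y,z)\ge\Big(\sum_{y\in N(e)}\cos^2\angle(y,e)\Big)^2\ge\frac{|N(e)|^2}{81}.
\]
Let $S_z=\{y\in E:\cos^2\angle(y,z)\ge1/162\}$, a set of size $O(T)$. At least $|N(e)|^2/162$ pairs $(y,z)\in N(e)^2$ have $y\in S_z$, and then the edge $ey$ lies in $S_z$. Sum over $e$ and average over $z$.
\end{proof}

\begin{claim}
Some $O(\tau)$-sparse set $S\subseteq S_0$ spans $\Omega(T^2)$ edges of $G$.
\end{claim}

\begin{proof}[Proof of claim]
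Let $K$ be a large constant, on which the implicit constants in this proof do not depend. Choose a subspace $U$ maximizing $|S_0\cap U|-K\tau\dim U$. Then $\dim U=O(r/K)$. The list $S=S_0\del U$ is $K\tau$-sparse in $V/U$, and hence in $V$. By (E2), $E\cap U$ is $O(K^{-\eps}T)$-sparse. So by (F), $S_0\cap U$ spans $O(K^{-\eps}T^2)$ edges.

Let $s=\lceil K^{-1-\eps/2}r\rceil$. By (E2), a subspace of dimension $\dim U+s$ contains at most $as$ points of $E$, where $a=O(K^{-\eps/2}T)$. If $y\in S$ has more than $a$ neighbours in $U$, then the third points on these edges are more than $a$ distinct points of $(U+\sn y)\del U$. The set of such $y$ therefore has rank less than $s$ in $V/U$, and so has size at most $K\tau s=O(K^{-\eps/2}T)$.

Thus only $O(K^{-\eps/2}T^2)$ edges in $S_0$ meet $U$. The claim follows for large $K$.
\end{proof}

From now on, angles refer to a frame for $S$. Delete from $G[S]$ all close edges, and all edges whose line contains a third point of $S$. By (F), this removes $O(T\tau)=o(T^2)$ edges. Call the remaining graph $G_1$. For each of its edges $yz$, fix a third point $h(yz)\in E\del S$ on the line through $y$ and $z$. Distinct edges with the same third point are disjoint, and their four ends form a circuit.

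\begin{claim}\label{axis}
Let $D$ consist of at least half of the edges of $G_1$, each given an orientation. There is a subspace $W'$ of dimension $O(1)$ such that, for $\Omega(T)$ heads $z$ of edges in $D$, the set $(W'+\sn z)\del W'$ contains $\Omega(\tau)$ points of $S$.
\end{claim}

\begin{proof}[Proof of claim]
Consider the quadruples $(y,z,y',z')$ where $(y,z)\in D$ and $y'z'$ is another edge of $G_1$ with $h(y'z')=h(yz)$. Any three entries determine the fourth. By Cauchy--Schwarz there are at least $|D|^2/n-|D|=\Omega(T^2\tau)$ quadruples. Each contains a close pair, which is neither $yz$ nor $y'z'$. Since we may swap $y'$ and $z'$, one of $yy'$ and $zz'$ is close in $\Omega(T^2\tau)$ of them.

There are $O(T\tau)$ close pairs $(y,y')$. For each, only $O(\tau)$ points of $S$ make an angle of at most $80^\circ$ with $\sn{y,y'}$. If neither $z$ nor $z'$ does so, then $\angle(z,z')\le20^\circ$, because their projections onto the orthogonal complement of $\sn{y,y'}$ are parallel. The same argument applies with the two pairs exchanged. So after discarding $O(T\tau^2)$ quadruples, we have $\Omega(T^2\tau)$ in which both $\angle(y,y')$ and $\angle(z,z')$ are at most $20^\circ$.

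Fix $y$ so as to leave $\Omega(T\tau)$ triples $(y',z,z')$. There are $O(\tau)$ possible values of $y'$. After discarding at most half of the triples, we may assume that the set $A$ of values that occur has each of its members as the first entry of $\Omega(T)$ triples.

Let $q(z)$ count the triples with second entry $z$. Their third entries are distinct points within $20^\circ$ of $z$. So $q(z)=O(\tau)$, and
\[
\sum_{z_0\in S}\ \sum_{z:\,\angle(z,z_0)\le20^\circ}q(z)\ \ge\ \sum_zq(z)^2=\Omega(T\tau^2).
\]
Hence, for some $z_0$, the set $Y=A\cup\{z\in S:\angle(z,z_0)\le40^\circ\}$ contains $\Omega(\tau^2)$ triples. Note that $|Y|=O(\tau)$.

Let $\theta>0$ be a small constant. Among the subspaces containing $y$, choose $W'$ maximizing $|Y\cap W'|-\theta\tau\dim W'$. Then $\dim W'=O(1/\theta)$, and $Y\del W'$ is $\theta\tau$-sparse in $V/W'$. If a triple in $Y$ has $y'\notin W'$, then its entries outside $W'$ are dependent in $V/W'$. Two of them are therefore close in a frame for this quotient list. There are only $O(\theta\tau^2)$ such triples. So for a suitable fixed $\theta$, there are $\Omega(\tau^2)$ triples in $Y$ with $y'\in W'$. Each $y'$ begins at most $|Y|$ of them, so $|A\cap W'|=\Omega(\tau)$.

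By the choice of $A$, there are now $\Omega(T\tau)$ triples in all with $y'\in W'$. Since $q(z)=O(\tau)$, there are $\Omega(T)$ points $z$ that are each the second entry of $\Omega(\tau)$ of these triples. Only $O(\tau)$ such $z$ lie in $W'$. For the others, the third entries lie in $(W'+\sn z)\del W'$.
\end{proof}

Let $c_1\tau$ be the lower bound on the number of points in Claim \ref{axis}. Call $z\in S$ \emph{rich} for a subspace $W$ if $z\in W$, or if $(W+\sn z)\del W$ contains at least $c_1\tau$ points of $S$. Rich points stay rich when $W$ is enlarged.

Start with $W=0$. While at least half of the edges of $G_1$ have an end that is not rich, orient these edges towards such ends and replace $W$ by $W+W'$. Each round creates $\Omega(T)$ rich points, so the process stops with $\dim W\le w=O(1)$. Since $|S\cap W|=O(\tau)$, the rich points outside $W$ span $\Omega(T^2)$ edges of $G_1$.

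Partition these points into their parallel classes in $V/W$. By richness and sparsity, each class has size $\Theta(\tau)$, there are $\Theta(r)$ classes, and a $j$-dimensional subspace of $V/W$ contains $O(j)$ classes. Only $O(T\tau)$ edges lie within classes. So a constant proportion of the pairs of classes are joined by $\Omega(\tau^2)$ edges. Call these pairs \emph{dense}.

For a small constant $\theta'>0$, sample $\lfloor\theta'r\rfloor$ classes uniformly and independently, and discard each one that is spanned in $V/W$ by its predecessors. Each is discarded with probability $O(\theta')$. Taking expectations, we obtain classes that are independent in $V/W$ and include $\Omega(r^2)$ dense pairs.

Use these classes as coordinates on their span modulo $W$. The third point of an edge between two of them has exactly those two coordinates as its support. Edges with the same third point are disjoint, so each dense pair supplies $\Omega(\tau)$ third points. Together these form a $w$-lifted set of $\Omega(r^2\tau)=\Omega(n)$ points.
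\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
The first bound is Proposition \ref{quadratic}. For the second, let $0<\eps\le1$ and take $w$ from Lemma \ref{structure}. Apply Lemmas \ref{critical} and \ref{lifted}, with $\eps/2$ in place of $\eps$, to the $w$-lifted subset of an $\eps$-critical configuration of large rank. They give $n=O_\eps(tr^{1+\eps/2})$. Since $n\ge tr^{1+\eps}$, the rank is bounded. Thus Lemma \ref{critical} applies to all real configurations. Finally, a $t$-thin configuration is also $(t+3k+3)$-thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bk}]
By Theorem \ref{thin}, it suffices to show that $B$ is $t$-thin. The product $f$ of the red vectors vanishes at every normal. Let $X\subseteq B$ have rank at least two. Take a rank-$(k-1)$ flat $F$ that is disjoint from $R$ and skew to a line of $X$. Some $P\subseteq F$ spans a complement of $\sn X$. No red vector lies in $\sn P$, so $f$ is nonzero on $P^\perp$, and Lemma \ref{restrict} applies.
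\end{proof}

Let $\gamma_k\ge1$ be least such that, whenever $t\ge k\ge d\ge1$, every real $t$-thin configuration of rank $d+1$ has at most $\gamma_kdt$ points. By Theorem \ref{thin}, $\gamma_k\le3k$ and $\gamma_k=k^{o(1)}$. Over $\mathbb C$ we use $\gamma_k=3k$ instead, and the rest of the paper applies to both fields. Lemma \ref{core} and (T) give the following.

\begin{corollary}\label{partition}
If $E$ is $t$-pierced, where $t\ge k\ge d(E)$, then for some $d\ge1$ it has a partition into at most $\gamma_kdt$ flats $Y$ with $\sum d(Y)=d(E)-d$.
\end{corollary}

\section{Principal truncation of densest flats}

Fix a simple configuration $M$ of rank $k+1$, and put $\Lambda=2k\gamma_k$. Let $M_1=M$. As long as $r(M_i)\ge2$, choose a flat $X_i$ of $M_i$, of rank $d_i+1\ge2$, maximizing
\[
T_i=(|X_i|-1)/d_i,
\]
where points are counted in $M_i$. Then put $M_{i+1}=M_i\div X_i$. The process ends with a rank-one matroid $M_{u+1}$, and $d_1+\dots+d_u=k$.

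As subsets of $E(M)$, the $X_i$ are flats of $M$, and $X_u=E(M)$. For $j<i$, the set $X_j$ is contained in $X_i$ or disjoint from it. We have $T_1\ge\dots\ge T_u\ge1$. Indeed, in $M_i$ the ratio for the flat $X_{i+1}$ is either $T_{i+1}$ or $(T_id_i+T_{i+1}d_{i+1})/(d_i+d_{i+1})$, and it is at most $T_i$.

\begin{lemma}\label{upper}
The sizes of the hyperplanes of $M$ sum to at most $30^k\Pi$, where $\Pi=\prod_{i=1}^uT_i^{d_i}$.
\end{lemma}

\begin{proof}
The \emph{level} of an element $e$ is the least $i$ with $e\in X_i$, and we write $T(e)=T_i$ for this $i$. At most $T_id_i+1\le2T_id_i$ elements have level $i$, so $\sum_e1/T(e)\le2k$.

Call a set $I$ \emph{admissible} if $|I\cap X_i|\le d_M(X_i)$ for all $i$. By (T) applied to $M_{i+1}$, an admissible set has at most $d_1+\dots+d_i$ elements of level at most $i$. Hence $|I|\le k$ and $\prod_{e\in I}T(e)\le\Pi$. The number of admissible sets is therefore at most
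\[
\Pi\prod_e\big(1+1/T(e)\big)\le\exp(2k)\,\Pi.
\]

Given a hyperplane $H$ and $e\in H$, let $J=\{i:X_i\subseteq H\}$ and $W=\bigcup_{i\in J}X_i$. Choose a basis $I_0$ of $(M|H)/W$, containing $e$ if $e\notin\cl(W)$. Then $I=I_0\cup\{e\}$ is independent. It is admissible, because it has at most one element in $W$ and does not span $X_i$ for $i\notin J$. Since $H=\cl(W\cup I)$, the triple $(J,I,e)$ determines $(H,e)$. There are at most $2^kk\exp(2k)\,\Pi\le30^k\Pi$ such triples.
\end{proof}

\begin{lemma}\label{unpierced}
If $T_i\ge\Lambda$, then $M_i|X_i$ is not $\lfloor T_i/\gamma_k\rfloor$-pierced.
\end{lemma}

\begin{proof}
Otherwise Corollary \ref{partition} partitions it into at most $dT_i$ flats $Y$ with $\sum d(Y)=d_i-d$. By the choice of $X_i$, each has at most $1+T_id(Y)$ points. So $X_i$ has at most $T_id_i$ points in $M_i$, a contradiction.
\end{proof}

Call $s\in\{1,\dots,u\}$ \emph{good} if $T_s\ge\Lambda$ and $M_{s+1}$ has a hyperplane disjoint from $X_1\cup\dots\cup X_s$. We also call $s=0$ good. The next lemma turns this one hyperplane into many.

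\begin{lemma}\label{lower}
If $s$ is good, then $M$ has at least $\prod_{i=1}^s(T_i/\Lambda)^{d_i}$ hyperplanes.
\end{lemma}

\begin{proof}
Suppose not; then $s\ge1$. For $i\le s$, choose a basis of $X_i$ in $M_i$. Let $\rho_i$ be one of its elements and let $U_i$ be its span in $V$. Put $q_i=d_i\lfloor T_i/\Lambda\rfloor$. The polynomials on $U_1^*\times\dots\times U_s^*$ that are homogeneous of degree $q_i$ in the $i$th factor, for each $i$, form a space of dimension
\[
\prod_{i=1}^s\binom{q_i+d_i}{d_i}\ge\prod_{i=1}^s(1+q_i/d_i)^{d_i}\ge\prod_{i=1}^s(T_i/\Lambda)^{d_i}.
\]
So some nonzero $\Phi$ in this space satisfies $\Phi(x|_{U_1},\dots,x|_{U_s})=0$ for every normal $x$ of $M$.

Choose $\xi_i\in U_i^*$ generically subject to $\xi_i(\rho_i)=1$. Then $\Phi(\xi_1,\dots,\xi_s)\ne0$, and $M_i$ is represented in $V/K_i$, where $K_i=\sum_{j<i}\ker\xi_j$. For $1\le i\le s+1$, define a homogeneous polynomial on $K_i^\perp$ by
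\[
f_i(x)=x(\rho_1)\cdots x(\rho_s)\,\Phi(\xi_1,\dots,\xi_{i-1},x|_{U_i},\dots,x|_{U_s}).
\]
For $i\le s$, its degree is at most $k+kT_i/\Lambda\le T_i/\gamma_k$. For $x\in K_{i+1}^\perp$ we have $x|_{U_i}=x(\rho_i)\xi_i$, and so $f_i(x)=x(\rho_i)^{q_i}f_{i+1}(x)$.

We show by downward induction that $f_i$ is nonzero at some normal of $M_i$. For $i=s+1$ this holds because $s$ is good. Let $x$ be a normal of $M_{i+1}$ with $f_{i+1}(x)\ne0$, and let $P$ be a basis of its hyperplane. Since $x(\rho_i)\ne0$, we have $f_i(x)\ne0$, and $P$ spans a complement of $\sn{X_i}$ in $V/K_i$. By Lemmas \ref{restrict} and \ref{unpierced}, $f_i$ cannot vanish at all normals of $M_i$. This completes the induction, and the case $i=1$ contradicts the choice of $\Phi$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of the Main Theorem]
We keep the notation of Section 4. Let $s$ be the largest good index. By Lemmas \ref{upper} and \ref{lower},
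\begin{equation}\label{ratio}
\alpha(M)\le30^k\Lambda^{d_1+\dots+d_s}\prod_{i>s}T_i^{d_i}.
\end{equation}
Suppose that the first outcome fails, that is, $\alpha(M)>(30\Lambda)^k$. Then $s<u$ and $T_{s+1}>\Lambda$.

The matroid $M_2$ has a hyperplane avoiding the point $X_1$, so $s\ge1$. The empty set is a hyperplane of $M_{u+1}$, and $u$ is not good, so $T_u<\Lambda$. In particular $s+1<u$. Now \eqref{ratio} gives
\[
\alpha(M)\le30^k\Lambda^2\,T_{s+1}^{\,k-2}.
\]
Since $\Lambda\le6k^2$, it follows that $T_{s+1}\ge c\,\alpha(M)^{1/(k-2)}$ for an absolute constant $c>0$.

We claim that every hyperplane of $M$ contains one of $X_1,\dots,X_{s+1}$. If a hyperplane $H$ of $M_i$ does not contain $X_i$, then some $P\subseteq H$ spans a complement of $\sn{X_i}$, and $\cl_{M_i}(P)\subseteq H$ is a hyperplane of $M_{i+1}$. So a counterexample to the claim would contain a hyperplane of $M_{s+2}$. The sets $X_1,\dots,X_{s+1}$ have rank one in $M_{s+2}$, so this hyperplane would be disjoint from them. Then $s+1$ would be good, a contradiction.

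Let $F_1,\dots,F_\ell$ be the inclusion-minimal sets among $X_1,\dots,X_{s+1}$. They are disjoint flats, every hyperplane contains one of them, and each has more than $T_{s+1}$ points. A minimal $X_i$ contains no earlier $X_j$, so $d_M(X_i)=d_i$. Hence $\sum d_M(F_i)\le k-d_u\le k-1$. This is the second outcome.

Finally, take one vector from each $F_i$. Their product vanishes at every normal, so $M$ is $k$-pierced. By Corollary \ref{partition}, for some $d\ge1$ there is a partition of $M$ into at most $k\gamma_kd$ flats $Y$ with $\sum d(Y)=k-d$. We have $d<k$, because $|E(M)|\ge\alpha(M)>k^2\gamma_k$. Put $j=k-d$. The parts of rank at least two cover a $(j+1)$-degenerate set, and at most $k\gamma_k(k-j)$ points lie outside it.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Barthe}
F. Barthe.
\newblock On a reverse form of the Brascamp--Lieb inequality.
\newblock {\em Invent. Math.}, 134:335--361, 1998.

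\bibitem{BP}
M. de Borbon and D. Panov.
\newblock The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections.
\newblock arXiv:2601.15430, 2026.

\bibitem{CGK}
R. Campbell, J. Geelen, and M. E. Kroeker.
\newblock Average plane-size in complex-representable matroids.
\newblock arXiv:2310.02826, 2023.

\bibitem{CKL}
R. Campbell, M. E. Kroeker, and B. Lund.
\newblock Characterizing real-representable matroids with large average hyperplane-size.
\newblock arXiv:2410.05513, 2024.

\bibitem{DEPRS}
D. Dadush, F. Eisenbrand, R. Pinchasi, T. Rothvoss, and N. Singer.
\newblock Excluding a line minor via design matrices and column number bounds for the circuit imbalance measure.
\newblock arXiv:2510.20301, 2025.

\bibitem{DSW}
Z. Dvir, S. Saraf, and A. Wigderson.
\newblock Breaking the quadratic barrier for 3-LCC's over the reals.
\newblock In {\em Proc. 46th ACM Symposium on Theory of Computing}, pages 784--793, 2014.

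\bibitem{GNW}
J. Geelen, P. Nelson, and Z. Walsh.
\newblock Excluding a line from $\mathbb C$-representable matroids.
\newblock arXiv:2101.12000, 2021.

\bibitem{KL}
M. E. Kroeker and B. Lund.
\newblock Ordinary lines, point degrees, and matroid density.
\newblock arXiv:2610.21415, 2026.

\bibitem{Melchior}
E. Melchior.
\newblock \"Uber Vielseite der projektiven Ebene.
\newblock {\em Deutsche Math.}, 5:461--475, 1941.

\end{thebibliography}

\end{document}
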